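\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{application}[theorem]{Application}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\small

\title{\bf Pr\'ekopa--Leindler inequality and the dual Bollob\'as--Thomason inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize We give a short proof of Liakopoulos's inequality
$$n^n\int_{\R^n}f(y)^n\,dy\gr\prod_{i=1}^r\left(\int_{F_i}f\right)^{c_i/s},$$
valid for integrable log-concave $f$ with $f(0)=1$ and for arbitrary subspaces $F_i$ whose orthogonal projections satisfy $sI_n=\sum_{i=1}^rc_iP_i$. The dual Bollob\'as--Thomason inequality follows. Instead of assuming the reverse Brascamp--Lieb inequality, we obtain the required case of it from the Pr\'ekopa--Leindler inequality, by alternating a Gaussian geometric mean with a Gaussian sup-convolution. The proof uses no transport maps, differential equations or stochastic calculus.
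\end{abstract}

\section{Introduction}

This note gives a simple proof of the uniform cover inequality for sections of convex bodies, in its general functional form. Let $e_1,\ldots,e_n$ be an orthonormal basis of $\R^n$. For $\sigma\subseteq[n]=\{1,\ldots,n\}$ put $F_\sigma={\rm span}\{e_j:j\in\sigma\}$. A list $(\sigma_1,\ldots,\sigma_r)$ of non-empty subsets of $[n]$ is an $s$-uniform cover if each element of $[n]$ occurs in exactly $s$ of its terms. Volumes and integrals are taken in the relevant subspace, and $P_F$ is the orthogonal projection onto $F$.

Bollob\'as and Thomason \cite{BT} showed that $|K|^s\ls\prod_i|P_{F_{\sigma_i}}(K)|$ for every such cover and every body $K$. The cover by the sets $[n]\setminus\{i\}$ gives the Loomis--Whitney inequality, whose counterpart for sections is due to Meyer \cite{Meyer}. Liakopoulos \cite{L} extended Meyer's inequality to all uniform covers.

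\begin{theorem}[Liakopoulos]\label{th:dual}
If $(\sigma_1,\ldots,\sigma_r)$ is an $s$-uniform cover of $[n]$, then every convex body $K\subset\R^n$ with $0\in{\rm int}(K)$ satisfies
$$(n!\,|K|)^s\gr\prod_{i=1}^r|\sigma_i|!\,|K\cap F_{\sigma_i}|.$$
\end{theorem}

The cross-polytope gives equality. Theorem \ref{th:dual} comes from a statement about arbitrary subspaces. As in \cite{L}, subspaces $F_1,\ldots,F_r$ are called an $s$-uniform cover of $\R^n$ with weights $c_1,\ldots,c_r>0$ when $sI_n=\sum_ic_iP_i$, where $P_i=P_{F_i}$. The most general result of that paper, \cite[Theorem 3.1]{L}, is the following, and it is the one we prove.

\begin{theorem}[Liakopoulos]\label{th:main}
Suppose that $F_1,\ldots,F_r$ is an $s$-uniform cover of $\R^n$ with weights $c_1,\ldots,c_r>0$. Then every integrable log-concave $f:\R^n\to[0,\infty)$ with $f(0)=1$ satisfies
$$n^n\int_{\R^n}f(y)^n\,dy\gr\prod_{i=1}^r\left(\int_{F_i}f\right)^{c_i/s}.$$
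\end{theorem}

The proof in \cite{L} is a reduction to Barthe's multidimensional reverse Brascamp--Lieb inequality, where the difficulty lies. The same tool underlies the extensions in \cite{ABBC} and the study of equality in \cite{BFK}. Al\'ias, Gonz\'alez Merino and Mar\'in Gimeno \cite{AGM} avoid it for covers of $[n]$ that split into partitions.

Three methods are in use for Barthe's inequality. The original one \cite{Barthe} relies on Brenier maps, their regularity and a determinant inequality. The second applies a parabolic maximum principle along the heat flow \cite{BC,BH,Zhang}. The third relies on the Bou\'e--Dupuis formula of stochastic control \cite{CM,Lehec}. The last two go back to Borell \cite{Borell}.

Here the only result we quote is the classical Pr\'ekopa--Leindler inequality for two functions, which involves no subspaces. We use it once, to place the Gaussian average $A$ between the two compositions of a geometric mean $G$ and a sup-convolution $M$:
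$$MG\ls A\ls GM.$$
Both $G$ and $M$ preserve the hypothesis of Barthe's inequality, each for a one-line reason. The identity $M(GM)^N=(MG)^NM$ then does the rest. No function is differentiated, and there are no error terms to estimate.

The separate ingredients are known. The bound $MG\ls A$ is the log-Harnack inequality for the heat semigroup; see \cite[(9)]{BGL2}. The bound $A\ls GM$ is a dual form, in the sense of Bobkov and G\"otze \cite{BG}, of Talagrand's inequality \cite{Talagrand}, and its derivation below follows Maurey \cite{Maurey} and Bobkov, Gentil and Ledoux \cite{BGL1}. Kupper, Nendel and Sgarabottolo \cite{KNS} iterate compositions of this kind, in both orders, to approximate value functions of control problems. The two properties of the projections used in Lemma \ref{lem:preserve} also drive the stochastic proof \cite{Lehec}, which is the closest relative of ours, and the passage to large variance is the usual last step there and in \cite{BH}. Our contribution is to combine these facts into a deduction of Barthe's inequality from that of Pr\'ekopa and Leindler. We have not found this deduction in the literature.

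Section \ref{sec:means} contains this argument. In Section \ref{sec:dual} we prove Theorem \ref{th:main} and derive its geometric consequences.

\section{Pr\'ekopa--Leindler inequality and Gaussian means}\label{sec:means}

We use the following form of the Pr\'ekopa--Leindler inequality; see \cite[Chapter 1]{AGA}.

\begin{theorem}[Pr\'ekopa--Leindler]\label{th:PL}
Let $0<\lambda<1$ and let $u_1,u_2,w:\R^d\to[0,\infty)$ be measurable. If $u_1(x)^\lambda u_2(y)^{1-\lambda}\ls w(\lambda x+(1-\lambda)y)$ for all $x,y$, then $\left(\int u_1\right)^\lambda\left(\int u_2\right)^{1-\lambda}\ls\int w$.
\end{theorem}

Fix $t>0$. On a Euclidean space of dimension $d$, let $\gamma_t(y)=(2\pi t)^{-d/2}e^{-\|y\|^2/2t}$. For bounded measurable $g\gr0$ on this space define
\begin{align*}
Ag(x)&=\int g(x+y)\,\gamma_t(y)\,dy,\\
Gg(x)&=\exp\int\log g(x+y)\,\gamma_t(y)\,dy,\\
Mg(x)&=\sup_v\,g(x+v)\,e^{-\|v\|^2/2t},
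\end{align*}
with $\log0=-\infty$ and $e^{-\infty}=0$. These functions are again bounded, non-negative and measurable ($Mg$ is lower semicontinuous). The three operators preserve order and commute with translations, and $g\ls Mg$. We denote them by the same letters on every space.

\begin{lemma}\label{lem:sandwich}
We have $MGg\ls Ag\ls GMg$. Consequently, for every $N\gr1$,
\begin{equation}\label{eq:sandwich}
A^Ng\ls(GM)^Ng\ls A^NMg.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check the first assertion at the origin. For any $v$, a translation and Jensen's inequality give
$$Ag(0)=\int g(v+y)\,e^{-\langle v,y\rangle/t-\|v\|^2/2t}\,\gamma_t(y)\,dy\gr Gg(v)\,e^{-\|v\|^2/2t}.$$
Hence $Ag(0)\gr MGg(0)$.

Next, let $0<\lambda<1$ and $z=\lambda x+(1-\lambda)y$. Since
$$\lambda\|x\|^2+(1-\lambda)\|y\|^2=\|z\|^2+\lambda\|x-z\|^2+(1-\lambda)\|y-z\|^2\gr\|z\|^2+\lambda\|x-z\|^2,$$
we have $\big(g(x)\gamma_t(x)\big)^\lambda\gamma_t(y)^{1-\lambda}\ls \big(Mg(z)\big)^\lambda\gamma_t(z)$. Theorem \ref{th:PL} yields $\big(Ag(0)\big)^\lambda\ls\int(Mg)^\lambda\gamma_t$. Subtract $1$, divide by $\lambda$ and let $\lambda\downarrow0$. As $(u^\lambda-1)/\lambda$ decreases to $\log u$ for $u\gr 0$, monotone convergence gives $Ag(0)\ls GMg(0)$.

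Finally, because the operators preserve order,
\begin{equation*}
A^Ng\ls(GM)^Ng\ls M(GM)^Ng=(MG)^NMg\ls A^NMg.\qedhere
\end{equation*}
\end{proof}

For the rest of this section, $F_1,\ldots,F_r$ are subspaces of dimensions $d_i$, and $c_i>0$ satisfy $\sum_ic_iP_i=I_n$. Taking traces gives $\sum_ic_id_i=n$. For bounded measurable $g:\R^n\to[0,\infty)$ and $g_i:F_i\to[0,\infty)$, we say that $g$ \emph{dominates} $(g_i)$ if
$$\prod_{i=1}^rg_i(x_i)^{c_i}\ls g\Big(\sum_{i=1}^rc_ix_i\Big)\qquad\text{for all }x_i\in F_i.$$

\begin{lemma}\label{lem:preserve}
If $g$ dominates $(g_i)$, then $Gg$ dominates $(Gg_i)$ and $Mg$ dominates $(Mg_i)$.
\end{lemma}

\begin{proof}
Let $x_i\in F_i$ and $x=\sum_ic_ix_i$. For $y\in\R^n$ we have $x+y=\sum_ic_i(x_i+P_iy)$, so
$$\sum_ic_i\log g_i(x_i+P_iy)\ls\log g(x+y).$$
Integrate against $\gamma_t(y)\,dy$. The marginal of this measure on $F_i$ has density $\gamma_t$, so the first claim follows.

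Now let $v_i\in F_i$ and $v=\sum_ic_iv_i$. Then $\sum_ic_i\|v_i\|^2-\|v\|^2=\sum_ic_i\|v_i-P_iv\|^2\gr0$, and therefore
$$\prod_i\Big(g_i(x_i+v_i)\,e^{-\|v_i\|^2/2t}\Big)^{c_i}\ls g(x+v)\,e^{-\|v\|^2/2t}\ls Mg(x).$$
Take the supremum over $v_1,\ldots,v_r$.
\end{proof}

The two lemmas give the case of Barthe's inequality that we need.

\begin{theorem}\label{th:barthe}
If $g$ dominates $(g_i)$, has bounded support and is continuous almost everywhere, then
$$\prod_{i=1}^r\left(\int_{F_i}g_i\right)^{c_i}\ls\int_{\R^n}g.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:preserve}, $(GM)^Ng$ dominates $((GM)^Ng_i)$. Evaluating at the origin and using both halves of \eqref{eq:sandwich}, we obtain
$$\prod_i\big(A^Ng_i(0)\big)^{c_i}\ls\prod_i\big((GM)^Ng_i(0)\big)^{c_i}\ls(GM)^Ng(0)\ls A^NMg(0).$$
The operator $A^N$ is convolution with $\gamma_{Nt}$. Its normalizing factors on the two sides cancel because $\sum_ic_id_i=n$. Thus
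$$\prod_i\left(\int_{F_i}g_i(x)\,e^{-\|x\|^2/2Nt}\,dx\right)^{c_i}\ls\int_{\R^n}Mg.$$
Let $N\to\infty$ to remove the exponentials, and then let $t\downarrow0$. The function $Mg$ has Gaussian decay, decreases as $t\downarrow0$, and tends to $g$ at every continuity point of $g$. So $\int Mg\to\int g$ by dominated convergence.
\end{proof}

\section{Dual Bollob\'as--Thomason inequality}\label{sec:dual}

What remains is a slightly shortened form of the reduction in \cite{L}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Dividing the weights by $s$, we may take $s=1$. A subspace $F_i=\{0\}$ contributes the factor $f(0)=1$ and may be discarded. Then $\sum_ic_i\ls\sum_ic_id_i=n$. We may also assume that $f$ is bounded with bounded support: the functions $\min\{f,R\}\,{\mathbf 1}_{\{\|x\|\ls R\}}$, $R\gr1$, satisfy the hypotheses and increase to $f$. (As usual, $0\cdot\infty=0$.)

Put $g(z)=f(z/n)^n$. If $z=\sum_ic_ix_i$ with $x_i\in F_i$, then
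$$\frac zn=\sum_i\frac{c_i}{n}\,x_i+\Big(1-\sum_i\frac{c_i}{n}\Big)\cdot0$$
is a convex combination. Log-concavity and $f(0)=1$ give $g(z)\gr\prod_if(x_i)^{c_i}$, so $g$ dominates the restrictions $(f|_{F_i})$. Being log-concave, $g$ is continuous off the boundary of the convex set $\{g>0\}$, which is a null set. Theorem \ref{th:barthe} applies, and $\int g=n^n\int f^n$.
\end{proof}

\begin{application}[sections of convex bodies]
Let $K$ be a convex body with $0\in{\rm int}(K)$, and take $f=e^{-\|\cdot\|_K}$, where $\|\cdot\|_K$ is the Minkowski functional. For a subspace $F$ of dimension $d$,
$$\int_Ff=\int_0^\infty e^{-u}\,|u(K\cap F)|\,du=d!\,|K\cap F|.$$
Also $n^n\int f^n=\int f$ by homogeneity. Theorem \ref{th:main} therefore gives
\begin{equation}\label{eq:bodies}
(n!\,|K|)^s\gr\prod_{i=1}^r\big(d_i!\,|K\cap F_i|\big)^{c_i}
\end{equation}
for every $s$-uniform cover of $\R^n$ with weights $c_i$ and dimensions $d_i$. This is \cite[Theorem 3.2]{L}. An $s$-uniform cover of $[n]$ satisfies $\sum_iP_{F_{\sigma_i}}=sI_n$, so Theorem \ref{th:dual} is the case $F_i=F_{\sigma_i}$, $c_i=1$.
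\end{application}

\begin{application}[comparison with a cross-polytope]
We also recover \cite[Theorem 1.3]{L}: for $K$ as above, some $C={\rm conv}\{\pm\lambda_1e_1,\ldots,\pm\lambda_ne_n\}$ satisfies $|C|=|K|$ and $|C\cap F_\sigma|\gr|K\cap F_\sigma|$ for all $\sigma$.

For non-empty $\sigma$ put $a_\sigma=\log(|\sigma|!\,|K\cap F_\sigma|)$. By linear programming duality,
$$\min\Big\{\sum_{j=1}^nb_j:\ \sum_{j\in\sigma}b_j\gr a_\sigma\text{ for all }\sigma\Big\}=\max\Big\{\sum_\sigma w_\sigma a_\sigma:\ w_\sigma\gr0,\ \sum_{\sigma\ni j}w_\sigma=1\text{ for all }j\Big\}.$$
The constraints on the right say that $\sum_\sigma w_\sigma P_{F_\sigma}=I_n$. By \eqref{eq:bodies} the maximum is at most $a_{[n]}$, and $w_{[n]}=1$ attains this value. Take a minimizer $b$ and set $\lambda_j=\frac12\exp b_j$. Then $|\sigma|!\,|C\cap F_\sigma|=\exp\sum_{j\in\sigma}b_j\gr\exp a_\sigma$, with equality for $\sigma=[n]$.
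\end{application}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AGM} L.~J.~Al\'ias, B.~Gonz\'alez Merino and B.~Mar\'in Gimeno, {\sl On local Liakopoulos--Meyer type inequalities and their functional counterparts}, arXiv:2512.02761.

\bibitem{ABBC} D.~Alonso-Guti\'errez, J.~Bernu\'es, S.~Brazitikos and A.~Carbery, {\sl On affine invariant and local Loomis--Whitney type inequalities}, arXiv:2002.05794.

\bibitem{AGA} S.~Artstein-Avidan, A.~Giannopoulos and V.~D.~Milman, {\sl Asymptotic Geometric Analysis, Part I}, Mathematical Surveys and Monographs {\bf 202}, Amer. Math. Soc., 2015.

\bibitem{BGL2} D.~Bakry, I.~Gentil and M.~Ledoux, {\sl On Harnack inequalities and optimal transportation}, arXiv:1210.4650.

\bibitem{Barthe} F.~Barthe, {\sl On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. {\bf 134} (1998), 335--361.

\bibitem{BC} F.~Barthe and D.~Cordero-Erausquin, {\sl Inverse Brascamp--Lieb inequalities along the heat equation}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. {\bf 1850}, Springer, 2004, 65--71.

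\bibitem{BH} F.~Barthe and N.~Huet, {\sl On Gaussian Brunn--Minkowski inequalities}, Studia Math. {\bf 191} (2009), 283--304.

\bibitem{BGL1} S.~G.~Bobkov, I.~Gentil and M.~Ledoux, {\sl Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. {\bf 80} (2001), 669--696.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze, {\sl Exponential integrability and transportation cost related to logarithmic Sobolev inequalities}, J. Funct. Anal. {\bf 163} (1999), 1--28.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, {\sl Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. {\bf 27} (1995), 417--424.

\bibitem{Borell} C.~Borell, {\sl Diffusion equations and geometric inequalities}, Potential Anal. {\bf 12} (2000), 49--71.

\bibitem{BFK} K.~J.~B\"or\"oczky, F.~Fodor and P.~Kalantzopoulos, {\sl Equality in Liakopoulos's generalized dual Loomis--Whitney inequality via Barthe's Reverse Brascamp--Lieb inequality}, arXiv:2507.13462.

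\bibitem{CM} D.~Cordero-Erausquin and B.~Maurey, {\sl Some extensions of the Pr\'ekopa--Leindler inequality using Borell's stochastic approach}, arXiv:1512.05131.

\bibitem{KNS} M.~Kupper, M.~Nendel and A.~Sgarabottolo, {\sl Hopf--Lax approximation for value functions of L\'evy optimal control problems}, arXiv:2501.16846.

\bibitem{Lehec} J.~Lehec, {\sl Short probabilistic proof of the Brascamp--Lieb and Barthe theorems}, Canad. Math. Bull. {\bf 57} (2014), 585--597.

\bibitem{L} D.-M.~Liakopoulos, {\sl Reverse Brascamp--Lieb inequality and the dual Bollob\'as--Thomason inequality}, arXiv:1802.03364.

\bibitem{Maurey} B.~Maurey, {\sl Some deviation inequalities}, Geom. Funct. Anal. {\bf 1} (1991), 188--197.

\bibitem{Meyer} M.~Meyer, {\sl A volume inequality concerning sections of convex sets}, Bull. London Math. Soc. {\bf 20} (1988), 151--155.

\bibitem{Talagrand} M.~Talagrand, {\sl Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. {\bf 6} (1996), 587--600.

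\bibitem{Zhang} Y.~Zhang, {\sl On the heat semigroup approach to the geometric Forward-Reverse Brascamp--Lieb inequality}, arXiv:2503.13758.

\end{thebibliography}

\medskip

\noindent{\bf Keywords:} Sections of convex bodies, uniform covers, log-concave functions, Pr\'ekopa--Leindler inequality, reverse Brascamp--Lieb inequality.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A40; Secondary 52A20, 26D15.

\end{document}
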